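\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\gq}{\Gamma_{\Q}}
\newcommand{\kb}{\overline K}
\newcommand{\kx}{K[x]}
\newcommand{\Ot}{\widetilde O}
\newcommand{\sym}[2]{\langle #1,#2\rangle}

\title[Residual polynomial operators of arbitrary valuations]{Residual polynomial operators of arbitrary valuations in almost linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Moraes de Oliveira and Nart gave a recursion for the residual polynomial operator of an inductive valuation on $\kx$. We extend it to every residually transcendental valuation, over any valued field. The infinite families underlying limit augmentations are replaced with a finite chain of logarithmic length, whose steps are crossed by a non-archimedean analogue of Sturm's theorem.

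From finitely many constants attached to the valuation, the residual polynomial of a polynomial of degree $n$ is computed deterministically in $O(n^{1+\varepsilon})$ operations. In the presence of defect, and only then, one must also invert Frobenius in the residue fields.
\end{abstract}

\maketitle

\section*{Introduction}

Newton polygons and residual polynomials are the two tools with which Ore proposed to split primes in number fields. MacLane recast the problem in terms of augmented valuations on $\kx$ \cite{ML}. Montes made it practical by finding a recursion for residual polynomials over a discrete valuation of rank one \cite{GMN,FGMN}. This is the core of the OM algorithm, whose cost in the discrete case is well understood \cite{BNS,PW}.

Over an arbitrary valued field $(K,v)$, Vaqui\'e showed that one also needs \emph{limit augmentations}, each of which rests on an infinite family of valuations \cite{V1}. Every residually transcendental extension $\mu$ of $v$ to $\kx$ still has a residual polynomial operator
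$$R\colon \kx\longrightarrow\kappa[y],$$
where $\kappa$ is a finite extension of the residue field $k$ of $v$ \cite{KP}. Moraes de Oliveira and Nart computed $\kappa$ and $R$ recursively when $\mu$ is \emph{inductive}, that is, when no limit augmentation occurs \cite[Sec. 5.4]{MN}.

For general $\mu$, the structure of the graded algebra is known \cite{MLV}. However, across a limit augmentation, the initial term of a polynomial is read at a member of the infinite family where the polynomial has become stable, and no single member serves all polynomials of a given degree. The OM algorithm of \cite{AGN} runs over any valued field, but builds only inductive valuations.

In this paper, we remove the hypothesis that $\mu$ is inductive. Nothing is assumed about rank, characteristic, separability, defect or henselianity. Let $m$ be the least degree of a key polynomial for $\mu$. We prove the following.
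\begin{itemize}
\item The valuation $\mu$ is described by a chain of length at most $\log_2m$, involving $O(m)$ elements of $K$ and no infinite family (Theorem \ref{exist}).
\item Along this chain, $\kappa$ and $R$ obey an explicit recursion (Theorem \ref{rec}). For inductive valuations it is the recursion of \cite{MN}, up to normalization.
\item If $\deg f\le n$ and $n\ge m$, then $\mu(f)$ and $R(f)$ can be computed in $O(n^{1+\varepsilon})$ operations for every $\varepsilon>0$, with an implied constant depending only on $\varepsilon$. If $K$ is henselian or $v$ has rank one, $n(\log n)^{O(1)}$ operations suffice (Theorem \ref{main}).
\end{itemize}
The exponent $1$ is optimal. When there is defect, the recursion extracts roots of $p$-power order in the residue fields, where $p=\operatorname{char}k$. We show that this cannot be avoided in general.

As in \cite{MN}, the chain is regarded as given. The general bound $O(n^{1+\varepsilon})$ uses finitely many further constants, independent of $f$, and we do not count the cost of finding them. With the chain alone we get $nm^{0.585}(\log n)^{O(1)}$. We count algebraic operations, not bit operations, and we do not claim a factorization algorithm.

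Several ingredients are classical. Multiplying tame symbols along a Euclidean remainder sequence is the method of Rosset and Tate \cite{RT}, akin to the computation of Jacobi symbols. Writing an algebraic element as a quotient of polynomials of half the degree is a familiar device in Milnor $K$-theory (cf. \cite{BT}). Kuhlmann, Lombardi and Perdry computed values of algebraic elements by comparing Newton polygons of characteristic polynomials \cite{KL,KLP}. We use their idea in Lemma \ref{transport}, for extensions of small degree.

Section \ref{secBalls} recalls the description of valuations by balls. Section \ref{secChains} constructs the chains, and section \ref{secSturm} proves the analogue of Sturm's theorem. The recursion is obtained in section \ref{secRec}, and its cost is analyzed in section \ref{secCost}.

\section{Valuations and balls}\label{secBalls}

Let $(K,v)$ have value group $\Gamma\ne0$ and residue field $k$, and put $p=\max\{1,\operatorname{char}k\}$. We extend $v$ to an algebraic closure $\kb$, with value group $\gq=\Gamma\otimes\Q$. This fixes a henselization $K^h\subset\kb$. Residues, denoted by a bar, are taken in the residue field of $\kb$. We write $\deg\xi=[K(\xi):K]$. Roots are counted with multiplicity.

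Each root $\rho$ of an irreducible $\phi\in\kx$ \emph{induces} the valuation $a\mapsto v(a(\rho))$ on $\kx/(\phi)$. Two roots induce the same valuation if and only if they are conjugate over $K^h$ \cite[\S17]{En}.

We also use the weak approximation theorem \cite[Sec. 3.2]{EP}: in a finite extension $L$ of a valued field, there is an element with prescribed residues at all the extensions of the valuation. In particular, each extension $w$ has a \emph{separator}, that is, an element $\eta\in L^*$ with $w(\eta)>0$ and $w'(\eta)=0$ for all other extensions $w'$.

For $\xi,\xi'\in\kb^*$, write $\xi\sim\xi'$ if $v(\xi-\xi')>v(\xi)$. Since Frobenius is injective on residues,
\begin{equation}\label{proot}
\xi^q\sim(\xi')^q\ \Longrightarrow\ \xi\sim\xi',\qquad\text{if $q$ is a power of $p$.}
\end{equation}
Let $G(\xi)$ be the image of $K(\xi)^*$ in the group $\kb^*/\!\sim$. It is an extension of the value group of $K(\xi)$ by the multiplicative group of its residue field.

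\subsection{Balls}
For $\xi\in\kb$ and $\delta\in\gq$, consider the closed and open balls
$$B(\xi,\delta)=\{\rho\in\kb\mid v(\rho-\xi)\ge\delta\},\qquad B^\circ(\xi,\delta)=\{\rho\in\kb\mid v(\rho-\xi)>\delta\}.$$
An element of a ball is \emph{minimal} if it has the least degree in that ball. Let $\partial_j$ be the $j$-th Hasse derivative. For $f=c\prod_\rho(x-\rho)\in\kb[x]$ non-zero, put
$$\omega_{\xi,\delta}(f)=\min_j\{v(\partial_jf(\xi))+j\delta\}=v(c)+\sum\nolimits_\rho\min\{\delta,v(\xi-\rho)\}.$$
This is a valuation, and it depends only on $B(\xi,\delta)$. Write $f=f^+f^-$, where $f^+$ is the monic factor collecting the roots in $B^\circ(\xi,\delta)$. The following standard facts are read from the factorization of $f$.
\begin{enumerate}
\item[(B1)] $v(f(\xi))\ge\omega_{\xi,\delta}(f)$, with equality if and only if $f$ has no root in $B^\circ(\xi,\delta)$. If $\delta\le\delta'$, then $0\le\omega_{\xi,\delta'}(f)-\omega_{\xi,\delta}(f)\le(\delta'-\delta)\deg f$.
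\item[(B2)] The least and greatest indices $j$ attaining the minimum are the numbers of roots of $f$ in $B^\circ(\xi,\delta)$ and $B(\xi,\delta)$, respectively. For the least one, $\partial_jf(\xi)\sim f^-(\xi)$.
\item[(B3)] If $f$ has no root in a ball, then $f(\rho)\sim f(\rho')$ for all $\rho,\rho'$ in that ball. Hence $G(\alpha)\subset G(\rho)$ if $\alpha$ is minimal in a ball containing $\rho$.
\end{enumerate}

\begin{lemma}\label{ball}
Let $\alpha$ be minimal in $B=B^\circ(\alpha,\delta)$, with minimal polynomial $\chi$ over $K$. Put $\omega=\omega_{\alpha,\delta}$, and let $b$ be the number of roots of $\chi$ in $B$. Let $g\in\kx$ be non-zero, with $\chi$-expansion $g=\sum g_s\chi^s$, $\deg g_s<\deg\chi$.
\begin{enumerate}
\item $\omega(g)=\min_s\{v(g_s(\alpha))+s\,\omega(\chi)\}$. We denote by $s(g)$ the least index attaining this minimum, and we put $c(g)=g_{s(g)}(\alpha)\in K(\alpha)^*$.
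\item The polynomial $g$ has $b\,s(g)$ roots in $B$, and $g^-(\alpha)\sim c(g)\chi^-(\alpha)^{s(g)}$. In particular, $s(gh)=s(g)+s(h)$ and $c(gh)\sim c(g)c(h)$.
\item The integer $b$ is a power of $p$.
\item If $g$ is irreducible, its roots in $B$ induce at most $s(g)$ different valuations.
\end{enumerate}
\end{lemma}

\begin{proof}
By (B2), $\omega^+(f)=(\omega(f),\deg f^+)$ is a valuation on $\kb[x]$ with values in $(\gq\times\Z)_{\rm lex}$. The non-zero $g_s$ have no roots in $B$, so the values
$$\omega^+(g_s\chi^s)=\bigl(v(g_s(\alpha))+s\,\omega(\chi),\ bs\bigr)$$
are pairwise different. Thus $\omega^+(g-g_s\chi^s)>\omega^+(g)=\omega^+(g_s\chi^s)$ for $s=s(g)$. Then $\partial_{bs}g(\alpha)\sim\partial_{bs}(g_s\chi^s)(\alpha)$, and (1), (2) follow from (B2).

The argument for (3) is well known (cf. \cite{NS}). Let $q$ be the greatest power of $p$ dividing $b$. Since $\binom bq$ is non-zero in $k$, (B2) shows that $\partial_q\chi\in\kx$ is non-zero and has $b-q$ roots in $B$. As $\alpha$ is minimal, $b=q$.

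Finally, $K^h(x)$ lies in the henselization of $(K(x),\omega^+)$, so it has the same value group as $K(x)$. Hence, for each irreducible factor of $g$ over $K^h$, the number of roots in $B$ is a multiple of $b$. This gives (4).
\end{proof}

\subsection{The residual polynomial operator}\label{subR}
Let $\mu$ be a residually transcendental extension of $v$ to $\kx$. Equivalently, $\mu$ is commensurable over $v$ and has key polynomials \cite[Sec. 4]{KP}. These valuations are the restrictions to $\kx$ of the $\omega_{\theta,\delta}$ \cite{APZ}. The key polynomials of minimal degree are the minimal polynomials of the minimal elements of $B(\theta,\delta)$; see \cite[Sec. 3]{KP} and \cite{NNP}.

Fix such a key polynomial $\phi$, of degree $m$, and a root $\theta$ of $\phi$ in the ball. Put $\gamma=\mu(\phi)$. By Lemma \ref{ball}, for a non-zero $f\in\kx$ with $\phi$-expansion $\sum a_s\phi^s$,
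\begin{equation}\label{muf}
\mu(f)=\min\nolimits_s\{v(a_s(\theta))+s\gamma\}.
\end{equation}
The field $\kappa$ is identified with the residue field of $K(\theta)$ \cite[Sec. 1]{MN}. Let $e\ge1$ be least with $e\gamma\in v(K(\theta)^*)$, and choose $u\in\kx$ with $\deg u<m$ and $v(u(\theta))=e\gamma$. The indices attaining the minimum in \eqref{muf} are congruent modulo $e$. Let $s_0$ and $s_0+\ell e$ be the least and the greatest. The \emph{residual polynomial} of $f$ is
\begin{equation}\label{defR}
R(f)=\sum_{j=0}^{\ell}\zeta_jy^j\in\kappa[y],\qquad \zeta_j=\overline{a_{s_0+je}(\theta)\,u(\theta)^{j-\ell}/a_{s_0+\ell e}(\theta)}.
\end{equation}
This is the monic operator of \cite{KP,AGN}, written $\widehat R_r$ in \cite{MN}. The coefficients of the non-monic operator of \cite{MN} are residues of elements of $K(\theta)$ as well. In either case, the problem is to compute the valuation and the residue map of $K(\theta)$.

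The next lemma is the classical description of an ordinary augmentation.

\begin{lemma}\label{ordinary}
Let $B\subset B(\theta,\delta)$ be an open ball of radius $\delta$ containing no root of $\phi$. Let $\alpha$ be minimal in $B$, with minimal polynomial $\chi$. Let $\psi$ be the minimal polynomial over $\kappa$ of $z=\overline{\phi(\alpha)^e/u(\alpha)}\ne0$.
\begin{enumerate}
\item A non-zero $f\in\kx$ has a root in $B$ if and only if $\psi\mid R(f)$. Moreover, $R(\chi)=\psi$, $\deg\chi=em\deg\psi$ and $\mu(\chi)=e\gamma\deg\psi$.
\item Let $A\ne0$ have degree less than $\deg\chi$ and $\phi$-expansion $\sum A_s\phi^s$. Then $v(A(\alpha))=\mu(A)$. If this value is zero, then
$$\overline{A(\alpha)}=\sum\nolimits_{0\le j<\deg\psi}\overline{(A_{je}u^j)(\theta)}\,z^j.$$
\item The field $K(\alpha)$ has value group $\langle v(K(\theta)^*),\gamma\rangle$ and residue field $\kappa[z]$.
\end{enumerate}
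\end{lemma}

\begin{proof}
By (B1) and (B3), $v(\phi(\alpha))=\gamma$, and $a(\alpha)\sim a(\theta)$ for all non-zero $a$ with $\deg a<m$. Evaluating the $\phi$-expansion of $f$ at $\alpha$, we see that $v(f(\alpha))>\mu(f)$ if and only if $R(f)(z)=0$. With (B1), this is the first claim.

Lifting the coefficients of $\psi$, we get a monic $f$ of degree $em\deg\psi$ with $R(f)=\psi$. It has a root in $B$, so $\deg\chi\le em\deg\psi$. On the other hand, $\psi\mid R(\chi)$ and $em\deg R(\chi)\le\deg\chi$. So equality holds throughout, and for $\chi$ the minimum in \eqref{muf} is attained at $s=0$ and $s=e\deg\psi$. This proves (1).

Since $A$ has no root in $B$, $v(A(\alpha))=\mu(A)$. If $\mu(A)=0$, all the terms $A_s(\alpha)\phi(\alpha)^s$ have non-negative value, and positive value if $e\nmid s$. This gives (2), and (3) follows.
\end{proof}

\section{Finite chains}\label{secChains}

In this section, $\theta\in\kb$ is arbitrary, with minimal polynomial $\phi$ of degree $m$.

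\begin{definition}
Let $B$ be an open ball containing $\theta$, and let $\alpha$ be minimal in $B$. We say that $B$ \emph{isolates} $\theta$ if all the roots of $\phi$ in $B$ induce the same valuation, and $G(\alpha)=G(\theta)$.
\end{definition}

By (B3), the second condition says that $K(\alpha)$ and $K(\theta)$ have the same value group and the same residue field. The ball may contain several roots of $\phi$, but they satisfy
\begin{equation}\label{same}
a(\rho)\sim a(\theta)\qquad\text{for all roots $\rho\in B$ of $\phi$ and all $a\in\kx$ prime to $\phi$.}
\end{equation}
Indeed, $a(\theta)\sim h(\alpha)\sim h(\theta)$ for some $h\in\kx$ with $\deg h<\deg\alpha$. Since $\rho$ and $\theta$ induce the same valuation, $a(\rho)\sim h(\rho)$. Finally, $h(\rho)\sim h(\theta)$ by (B3).

\begin{definition}
A \emph{chain} for $\theta$ is a sequence $\theta_0,\dots,\theta_r=\theta$ in $\kb$, with minimal polynomials $\phi_i$ of degrees $m_i$, such that $m_0=1$ and the following hold for $0\le i<r$, where $\delta_i=v(\theta_{i+1}-\theta_i)$.
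\begin{enumerate}
\item $m_{i+1}\ge2m_i$, and $\theta_i$ is minimal in $B(\theta_i,\delta_i)$.
\item The ball $B_i=B^\circ(\theta_{i+1},\delta_i)$ isolates $\theta_{i+1}$ and contains no root of $\phi_i$.
\end{enumerate}
\end{definition}

By (1), $r\le\log_2m$ and $\delta_0<\dots<\delta_{r-1}$. In particular, $v(\theta-\theta_i)=\delta_i$ and $\theta\in B_i$.

\begin{theorem}\label{exist}
Every $\theta\in\kb$ has a chain.
\end{theorem}

\begin{proof}
By induction on $m$, it suffices to construct $\theta_{r-1}$ when $m\ge2$. Put
$$\Lambda=\{v(\theta-\beta)\mid\beta\in\kb,\ \deg\beta\le m/2\}\subset\gq.$$
For $\delta\in\Lambda$, let $\alpha_\delta$ be minimal in $B^\circ(\theta,\delta)$. Consider three objects: the least degree in $B(\theta,\delta)$, the set of roots of $\phi$ in $B^\circ(\theta,\delta)$, and the group $G(\alpha_\delta)\subset G(\theta)$. Each is monotonic in $\delta$ and changes only finitely many times. For the group, this is because a change increases the ramification index or the residual degree of $K(\alpha_\delta)/K$. So all three are constant on $\Lambda_{\ge\delta^*}$, for some $\delta^*\in\Lambda$.

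Take a minimal element of $B(\theta,\delta^*)$, and among its conjugates over $K$ choose $\theta'$ with $\delta=v(\theta-\theta')$ maximal. Then $\deg\theta'\le m/2$ and $\delta\in\Lambda_{\ge\delta^*}$. Hence $\theta'$ is minimal in $B(\theta,\delta)$, and it has no conjugate in $B=B^\circ(\theta,\delta)$. It remains to see that $B$ isolates $\theta$.

Let $a\in\kx$ be prime to $\phi$. By linear algebra, there are non-zero $q,t\in\kx$ with
$$at\equiv q\pmod\phi,\qquad \deg t\le m/2,\quad\deg q<m/2.$$
All the roots $\beta$ of $qt$ have degree at most $m/2$. So there is $\delta'\in\Lambda_{\ge\delta}$ with $\delta'\ge v(\theta-\beta)$ for all of them. By (B3), the class of $q/t$ modulo $\sim$ is constant on $B^\circ(\theta,\delta')$. This ball contains $\alpha_{\delta'}$ and all the roots $\rho\in B$ of $\phi$. Therefore $a(\rho)\sim a(\theta)$ for all these roots, and the class of $a(\theta)$ lies in $G(\alpha_{\delta'})=G(\alpha_\delta)$.
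\end{proof}

\subsection*{Data of a chain}
For $i<r$, let $\mu_i$ be the restriction of $\omega_{\theta_i,\delta_i}$ to $\kx$. Section \ref{subR} attaches $\gamma_i,e_i,u_i$ and an operator $R_i$ to the pair $\mu_i,\phi_i$. Lemma \ref{ordinary} attaches $\alpha_i,\chi_i,z_i,\psi_i$ to the ball $B_i$. Put
$$f_i=\deg\psi_i,\qquad d_i=s(\phi_{i+1})\ge1,$$
where $s$ is the function of Lemma \ref{ball} for $B_i$ and $\chi_i$. Note that $e_if_im_i=\deg\chi_i\le m_{i+1}$. Let $\kappa_i$ be the residue field of $K(\theta_i)$. Since $G(\alpha_i)=G(\theta_{i+1})$, the value group of $K(\theta_i)$ has index $e_i$ in that of $K(\theta_{i+1})$, and
\begin{equation}\label{tower}
k=\kappa_0\subset\dots\subset\kappa_r,\qquad\kappa_{i+1}=\kappa_i[z_i]\simeq\kappa_i[y]/(R_i(\chi_i)).
\end{equation}

The \emph{data of the chain} are $\phi$ and $(\phi_i,\gamma_i,e_i,u_i,\chi_i,d_i)_{i<r}$. They involve $O(m)$ elements of $K$. A chain for a valuation $\mu$ as in section \ref{subR} is a chain for $\theta$, with $\gamma,e,u$ added to the data.

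\begin{remark}
An optimal MacLane chain of an inductive valuation gives a chain with $\chi_i=\phi_{i+1}$ and $d_i=1$. In general, $\chi_i$ is a key polynomial for $\mu_i$, but $\phi_{i+1}$ need not be one. The single polynomial $\chi_i$ replaces the infinite families lying between the two levels.
\end{remark}

\section{Reciprocity on a ball}\label{secSturm}

We keep the notation $B,\alpha,\chi,b,s,c$ of Lemma \ref{ball}. For non-zero coprime $g,a\in\kx$, define the \emph{partial resultant} and the \emph{tame symbol}
$$P(g,a)=\prod_{\rho\in B,\ g(\rho)=0}a(\rho),\qquad \sym ga=(-1)^{s(g)s(a)}\,\frac{c(a)^{s(g)}}{c(g)^{s(a)}}\in K(\alpha)^*.$$
The partial resultant is multiplicative in each argument, and depends on $a$ only modulo $g$. The symbol is read from two $\chi$-expansions.

\begin{lemma}\label{recip}
$P(g,a)\sim\sym ga^b\,P(a,g)$.
\end{lemma}

\begin{proof}
By (B3) and Lemma \ref{ball},
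$$P(g,a)\sim\operatorname{Res}(g^+,a^+)\,a^-(\alpha)^{bs(g)}\sim\operatorname{Res}(g^+,a^+)\,c(a)^{bs(g)}\chi^-(\alpha)^{bs(g)s(a)}.$$
Divide by the same formula for $P(a,g)$. The powers of $\chi^-(\alpha)$ cancel, and the quotient of the resultants is $(-1)^{b^2s(g)s(a)}=(-1)^{bs(g)s(a)}$.
\end{proof}

\begin{theorem}\label{sturm}
Let $g,a\in\kx$ be non-zero and coprime, with $\deg a<\deg g$. Let $g^{(0)}=g$, $g^{(1)}=a$, \dots, $g^{(l)}\in K^*$ be their sequence of Euclidean remainders. Then
$$P(g,a)\sim\Bigl(\prod\nolimits_{j=1}^l\sym{g^{(j-1)}}{g^{(j)}}\Bigr)^b.$$
\end{theorem}

\begin{proof}
Apply Lemma \ref{recip} $l$ times. We have $P(g^{(j)},g^{(j-1)})=P(g^{(j)},g^{(j+1)})$ for $j<l$, and $P(g^{(l)},g^{(l-1)})=1$.
\end{proof}

\section{Recursive computation of the operator}\label{secRec}

Fix a chain for $\theta$.

\begin{theorem}\label{rec}
Let $0\le i<r$, and let $a\in\kx$ be non-zero with $\deg a<m_{i+1}$. Let $g^{(0)}=\phi_{i+1}$, $g^{(1)}=a$, \dots, $g^{(l)}\in K^*$ be the sequence of Euclidean remainders. In the $\chi_i$-expansion of $g^{(j)}$, let $c_j\chi_i^{s_j}$ be the term of least index among those of minimal $\mu_i$-value. Define $A\in\kx$ by
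$$A\equiv\prod_{j=1}^l(-1)^{s_{j-1}s_j}\,c_j^{\,s_{j-1}}\,c_{j-1}^{-s_j}\pmod{\chi_i},\qquad\deg A<\deg\chi_i,$$
and let $A=\sum A_s\phi_i^s$ be its $\phi_i$-expansion. Then $a(\theta_{i+1})^{d_i}\sim A(\alpha_i)$, and
\begin{equation}\label{recv}
d_i\,v(a(\theta_{i+1}))=\min\nolimits_s\{v(A_s(\theta_i))+s\gamma_i\}.
\end{equation}
If this value is zero, then
\begin{equation}\label{recr}
\Bigl(\,\overline{a(\theta_{i+1})}\,\Bigr)^{d_i}=\sum_{0\le j<f_i}\overline{(A_{je_i}u_i^j)(\theta_i)}\;z_i^j.
\end{equation}
\end{theorem}

\begin{proof}
We work with the ball $B_i$. It contains $bd_i$ roots of $\phi_{i+1}$, so \eqref{same} gives $P(\phi_{i+1},a)\sim a(\theta_{i+1})^{bd_i}$. Theorem \ref{sturm} gives $P(\phi_{i+1},a)\sim A(\alpha_i)^b$. Since $b$ is a power of $p$, \eqref{proot} yields $a(\theta_{i+1})^{d_i}\sim A(\alpha_i)$. Now apply Lemma \ref{ordinary}(2).
\end{proof}

By \eqref{muf}, finding the $s_j$ requires only the valuation of $K(\theta_i)$. If $\chi_i=\phi_{i+1}$, then $s_0=c_0=1$ and $s_j=0$ for $j\ge1$. In this case $A=a$, and \eqref{recr} is the recursion of \cite{MN} in our normalization.

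To solve \eqref{recr} we need to know the exponents $d_i$. The next result is the counterpart for our chains of the defect formula of Vaqui\'e and Nart--Novacoski \cite{V2,NN}.

\begin{proposition}\label{defect}
The product $d_0\cdots d_{r-1}$ is the defect of $K^h(\theta)/K^h$. In particular, every $d_i$ is a power of $p$.
\end{proposition}

\begin{proof}
Let $\phi_j^h$ be the minimal polynomial of $\theta_j$ over $K^h$. The defect is a power of $p$ by Ostrowski's lemma, so it suffices to prove $\deg\phi_{i+1}^h=d_ie_if_i\deg\phi_i^h$.

Let $n(g)$ be the number of roots of $g$ in $C=B(\theta_i,\delta_i)$. The conjugates of $C$ over $K^h$ are equal or disjoint, and $\theta_i,\theta_{i+1}\in C$. So $\deg\phi_j^h/n(\phi_j^h)$ is the number of these conjugates, both for $j=i$ and for $j=i+1$. By (B3), $n(\phi_i^h)=n(\phi_i)$. By (B2), $g\mapsto(\mu_i(g),-n(g))$ is a valuation. Applying it to the $\phi_i$-expansion of $\chi_i$, we get $n(\chi_i)=e_if_i\,n(\phi_i)$ from Lemma \ref{ordinary}(1). It remains to prove that $n(\phi_{i+1}^h)=d_i\,n(\chi_i)$.

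Let $B'\subset C$ be an open ball of radius $\delta_i$ containing a root $\alpha'$ of $\chi_i$. The constant term of the $\phi_i$-expansion of $\chi_i$ has value $\mu_i(\chi_i)$. Hence $v(\chi_i(\rho))=\mu_i(\chi_i)$ for every root $\rho\in C$ of $\phi_i$, and $\rho\notin B'$ by (B1). Since $R_i(\chi_i)$ is irreducible, Lemma \ref{ordinary}(1) shows that $\alpha'$ is minimal in $B'$.

The functions $s(g)$ and $v(c(g))$ depend only on $\mu_i$ and $\chi_i$, so they are the same for $B'$ and $B_i$. Thus $B'$ contains $d_i$ times as many roots of $\phi_{i+1}$ as of $\chi_i$. By Theorem \ref{sturm}, the mean of $v(a(\rho))$ over the roots $\rho\in B'$ of $\phi_{i+1}$ is the same as for $B_i$, namely $v(a(\theta_{i+1}))$. Taking for $a(\theta_{i+1})$ a separator, we see that all these $\rho$ are roots of $\phi_{i+1}^h$.

Conversely, a root $\rho\in C$ of $\phi_{i+1}^h$ satisfies $v(\chi_i(\rho))=v(\chi_i(\theta_{i+1}))>\mu_i(\chi_i)$. By (B1), it lies in one of the balls $B'$.
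\end{proof}

Hence \eqref{recr} determines the residue uniquely. Formulas \eqref{recv} and \eqref{recr} compute the valuation and the residue map of $K(\theta)$ from those of $K$, using only the data of the chain. Then \eqref{tower} gives $\kappa=\kappa_r$, and \eqref{muf}, \eqref{defR} give $\mu(f)$ and $R(f)$ for every non-zero $f\in\kx$. If $K^h(\theta)/K^h$ is defectless, no roots are extracted, even if limit augmentations occur.

\subsection*{Necessity of root extraction}
Let $p$ be a prime and $q>1$ a power of $p$. Take $k=\F_p(c_1,c_2,\dots)$ with independent indeterminates $c_j$. In the field of Hahn series $k((t^\Q))$, with the $t$-adic valuation, consider
$$\theta=\sum\nolimits_{j\ge1}c_jt^{-1/j},\qquad K_N=\F_p(c_1,\dots,c_{N-1})(t^\Q,\theta^q),\qquad K=\bigcup\nolimits_NK_N.$$
The residue field of $K_N$ lies in $k_N=\F_p(c_1,\dots,c_{N-1},c_N^q,c_{N+1}^q,\dots)$. Put
$$a_N=t^{1/N}\Bigl(x-\sum\nolimits_{j<N}c_jt^{-1/j}\Bigr)\in K_N[x].$$
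For all $\xi\in B(\theta,0)$, the residue of $a_N(\xi)$ is $c_N$, which has degree $q$ over $k_N$. So $[K_N(\xi):K_N]\ge q$ for all $N$, and $\theta$ is minimal in $B(\theta,0)$ over $K$. For the corresponding valuation we have $\phi=x^q-\theta^q$ and $\kappa=k$, and the defect is $q$. With $u=1$,
$$R(\phi+a_N)=y+c_N.$$
Any finite set of constants from $K$ and $k$ lies in $K_N$ and $k_N$ for large $N$. Starting from these and $\phi+a_N$, field operations and the residue map never leave $K_N$ and $k_N$. So they cannot produce $c_N$.

\section{Cost of the computation}\label{secCost}

An \emph{operation} is one of the following: a field operation or zero test in $K$; an evaluation of the valuation or the residue map of $K$; an addition, a comparison or a multiplication by a rational number in $\gq$. Root extractions in the fields $\kappa_i$ are counted separately. Elements of $K(\xi)$ are given as polynomials in $\xi$ of degree less than $\deg\xi$, and elements of $\kappa_{i+1}$ by their coordinates in the basis $1,z_i,\dots,z_i^{f_i-1}$ over $\kappa_i$.

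We write $X=\Ot(Y)$, or $X\preceq Y$, if $X\le CY(\log 2n)^C$, where $n$ bounds the degrees involved and $C$ does not depend on the valued field or on the polynomials. In degree at most $n$, the following cost $\Ot(n)$ operations \cite[Chs. 8, 9, 11]{GG}: products, divisions, gcd's, modular inverses, resultants, $\chi$-expansions, and finding $q,t$ as in the proof of Theorem \ref{exist}.

For $\xi\in\kb$, let $V(\xi)\ge\deg\xi$ bound the cost of a routine that evaluates $v$ on $K(\xi)$, and put $\Omega(\xi)=V(\xi)/\deg\xi$. Let $T(\xi)$ bound the cost of a \emph{sign test}, which decides whether $v(c)<0$ for $c\in K(\xi)^*$. We can always take $T(\xi)\le V(\xi)+1$. An inequality between these costs means that a routine for the left side is built from given routines for the right side.

\subsection{Fast partial resultants}
The remainder sequence has quadratic size, so we replace it with repeated halving.

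\begin{lemma}\label{fast}
In the setting of Theorem \ref{sturm}, let $n=\deg g$ and $D=n/\deg\chi\ge1$. With $\Ot(n)$ operations one can compute a list $\mathcal L$ of polynomials, depending only on $g$, $a$ and $\deg\chi$, with the following properties.
\begin{enumerate}
\item Its members have degree at least $\deg\chi$, and their degrees add up to at most $n\lfloor\log_2D\rfloor$.
\item Given $s(g)$ and the $s(h)$, $h\in\mathcal L$, one can compute in $\Ot(n)$ operations an element $A\in K(\alpha)^*$ with $P(g,a)\sim A^b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Find non-zero $q,t$ with $at\equiv q\pmod g$, $\deg t\le n/2$ and $\deg q<n/2$. The polynomial $h=\gcd(g,t)$ divides $q$. Write $g=hg'$, $t=ht'$, $q=hq'$. Then $at'\equiv q'\pmod{g'}$, and $t',q'$ are prime to $g'$. By Lemma \ref{recip},
$$P(g,a)=P(h,a)\,\frac{P(g',q')}{P(g',t')}\sim P(h,a)\,\frac{P(q',g')}{P(t',g')}\left(\frac{\sym{g'}{q'}}{\sym{g'}{t'}}\right)^b.$$
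Call $h,q',t'$ the children of $g$. Each has degree at most $n/2$, and their degrees add up to less than $n$. Since $s(g')=s(g)-s(h)$ and $c(g')\sim c(g)/c(h)$, the two symbols are determined modulo $\sim$ by the values of $s$ and $c$ at $g$ and its children.

Treat the three new partial resultants in the same way, after reducing the second argument modulo the first. Stop when the first argument has degree less than $\deg\chi$; then $s=0$ and $P=1$. Let $\mathcal L$ consist of the descendants of $g$ of degree at least $\deg\chi$. In generation $j$, the degrees are at most $n/2^j$ and add up to at most $n$. This proves (1).

A polynomial of degree $n'\ge\deg\chi$ in this tree costs $\Ot(n')$ operations, including the $\chi$-expansions and $O(\log 2n')$ products and inverses in $K(\alpha)$. Summing over the tree gives (2).
\end{proof}

Fix a chain for $\theta$, with $m=\deg\theta$, and put $\sigma=\log_2(3/2)<0.585$.

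\begin{proposition}\label{descent}
Using only the data of the chain, we have:
\begin{enumerate}
\item $\Omega(\alpha_i)\preceq\Omega(\theta_i)$ and $\Omega(\theta_{i+1})\preceq\Omega(\theta_i)$ for $i<r$.
\item $\Omega(\theta)\preceq(m/m_i)^\sigma\,\Omega(\theta_i)$ for $i\le r$. In particular, $\Omega(\theta)\preceq m^\sigma$.
\item If $\tau\ge0$ and $T(\alpha_i)\preceq m^\tau\deg\alpha_i$ for all $i<r$, then $\Omega(\theta)\preceq m^\tau$.
\end{enumerate}
\end{proposition}

\begin{proof}
The proof of Theorem \ref{rec} applies to any $A$ with $P(\phi_{i+1},a)\sim A(\alpha_i)^b$, so we may take the one given by Lemma \ref{fast}. Since $\mu_i(\chi_i)$ is the value of $u_i(\alpha_i)^{f_i}$, comparing two terms of a $\chi_i$-expansion is a sign test in $K(\alpha_i)$. So $s(h)$ is found with at most $\deg h/\deg\chi_i$ sign tests. Put $D_i=m_{i+1}/\deg\chi_i$ and $N_i=D_i\lfloor\log_2D_i\rfloor$. Lemmas \ref{ordinary} and \ref{fast} give
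\begin{align*}
V(\alpha_i)&\le e_if_iV(\theta_i)+\Ot(\deg\chi_i),\\
V(\theta_{i+1})&\le V(\alpha_i)+N_iT(\alpha_i)+\Ot(m_{i+1}).
\end{align*}
Under the hypothesis of (3), we get $\Omega(\theta_{i+1})\le\Omega(\theta_i)+\Ot(m^\tau)$. This proves (3), because $r\le\log_2m$. With $T\le V+1$, we get instead
$$\Omega(\theta_{i+1})\le\frac{1+N_i}{D_i}\,\Omega(\theta_i)+\Ot(1),$$
and (1) follows. If $j=\lfloor\log_2D_i\rfloor$, then
$$(1+N_i)/D_i\le2^{-j}+j\le(3/2)^j\le D_i^\sigma\le(m_{i+1}/m_i)^\sigma.$$
Iterating gives (2).
\end{proof}

\subsection{Mean values}
Averaging over conjugates changes a value only by an infinitesimal amount.

\begin{lemma}\label{mean}
Let $\beta$ be minimal in $B(\beta,\delta')$, with minimal polynomial $\varphi$, and let $\delta<\delta'$. For $c=a(\beta)\in K(\beta)^*$, let $\lambda(c)$ be the mean of $v(a(\rho))$ over the roots $\rho$ of $\varphi$ in $B^\circ(\beta,\delta)$. Then $|\lambda(c)-v(c)|\le(\delta'-\delta)/N$ for all integers $N\ge1$.
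\end{lemma}

\begin{proof}
We may suppose $\deg a<m'=\deg\beta$. By (B1),
$$v(a(\rho))\ge\omega_{\beta,\delta}(a)\ge\omega_{\beta,\delta'}(a)-m'(\delta'-\delta)=v(c)-m'(\delta'-\delta).$$
So the homomorphism $\lambda-v\colon K(\beta)^*\to\gq$ is bounded below by $-m'(\delta'-\delta)$. Apply this to $c^{\pm Nm'}$.
\end{proof}

If $v$ has rank one, then $\lambda=v$. Taking $\delta$ so small that the ball contains all the roots, we obtain
\begin{equation}\label{norm}
v(a(\theta_i))=v(\operatorname{Res}(\phi_i,a))/m_i,\qquad 0\le i<r.
\end{equation}
Of course, \eqref{norm} also holds if $K$ is henselian.

\subsection{Crossing several levels at once}
The exponent $\sigma$ comes from losing a factor at each level of the chain. We now give two ways of skipping levels.

Fix $i<j<r$ and put $\Delta=\delta_j-\delta_i$. Consider the radii $\delta_j-\Delta/(m+2)^l$, for $0\le l\le m$. The least degree in the corresponding closed balls around $\theta$ is non-decreasing in $l$, and lies between $m_i$ and $m_j$. So two consecutive radii $\delta''<\delta'$ give the same least degree $m'$. They satisfy
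\begin{equation}\label{gap}
\delta_i\le\delta''<\delta'<\delta_j,\qquad\delta'-\delta''=(m+1)(\delta_j-\delta')\in\Q_{>0}\,\Delta.
\end{equation}
Let $\beta$ be minimal in $B(\theta,\delta')$. It is also minimal in $B(\theta,\delta'')$. Let $\varphi$ be its minimal polynomial, and put $D=m/m'$. The next two routines use finitely many constants from $K$, $\gq$ and $\Z$ that depend on these choices but not on the input.

\begin{lemma}\label{transport}
$\Omega(\theta_j)\preceq\Omega(\beta)+D^2$.
\end{lemma}

\begin{proof}
Put $E=K(\beta)$, $\omega=\omega_{\theta,\delta_j}$ and $\omega'=\omega_{\theta,\delta'}=\omega_{\beta,\delta'}$. For a non-zero $g\in\kx$ of degree at most $m$, with $\varphi$-expansion $\sum g_s\varphi^s$, let $g^*=\sum g_s(\beta)Y^s\in E[Y]$. The roots $\rho$ of a non-zero $g_s$ have $v(\beta-\rho)<\delta''$. Writing $g_s/g_s(\beta)=\prod_\rho\bigl(1+(x-\beta)/(\beta-\rho)\bigr)$, we get $\omega'(g_s/g_s(\beta)-1)\ge\delta'-\delta''$. By Lemma \ref{ball}(1), (B1) and \eqref{gap},
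\begin{equation}\label{close}
\omega(g-g^*(\varphi))\ge\omega'(g-g^*(\varphi))\ge\omega'(g)+\delta'-\delta''>\omega(g).
\end{equation}

Take $g=\phi_j$. By (B2), $\phi_j^*(\varphi)$ has a root $\rho_0$ in $B(\theta,\delta_j)=B(\theta_j,\delta_j)$. Then $\xi=\varphi(\rho_0)$ is a root of $\phi_j^*$, so its degree over $E$ is at most $D'=m_j/m'\le D$. For non-zero $a$ with $\deg a<m_j$, we have $v(a(\theta_j))=v(a(\rho_0))=\omega(a)$. Hence \eqref{close} and (B1) give
$$v(a(\theta_j))=v(a^*(\xi)).$$

It remains to evaluate $v$ at $c=a^*(\xi)\in E(\xi)$. Store the minimal polynomial of $\xi$ over $E$, and a separator $\eta$ of $v$ for the extension $E(\xi)/E$. Compute the characteristic polynomials of $c$ and $\eta c$ over $E$. Their Newton polygons give the multisets of values of their roots. The second multiset arises from the first by replacing a positive number of copies of $v(c)$ with $v(c)+v(\eta)$. So $v(c)$ is the only value whose multiplicity drops.

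This takes $O(D'^3)$ field operations in $E$ and at most $2D'$ evaluations of $v$ on $E$. Thus $V(\theta_j)\preceq D'V(\beta)+D'^3m'$, and we divide by $m_j=D'm'$.
\end{proof}

\begin{lemma}\label{test}
$T(\theta)\preceq m\,\Omega(\beta)+mD\,\Omega(\theta_i)+D^3$.
\end{lemma}

\begin{proof}
For every $\delta$ with $\delta''<\delta<\delta'$, the ball $B=B^\circ(\beta,\delta)$ contains $\theta$, and $\beta$ is minimal in it. We first reduce the test to partial resultants on $B$, and we choose $\delta$ afterwards.

\emph{Reduction to partial resultants.} For $a$ prime to $\phi$, put $M(a)=\sum_\rho\min\{0,v(a(\rho))\}$, where $\rho$ runs over the roots of $\phi$ in $B$. Store $\eta\in\kx$ such that $\eta(\theta)$ is a separator of $v$ for $K(\theta)/K$. Multiplication by $\eta$ affects only the roots inducing the same valuation as $\theta$. Therefore
$$v(a(\theta))<0\iff M(\eta a)>M(a).$$

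Suppose $k$ infinite. Store $\lfloor D\rfloor+1$ elements $c$ of the valuation ring of $K$ with different residues. Each valuation $w$ on $\kx/(\phi)$ extending $v$ satisfies $w(a+c)\ge\min\{0,w(a)\}$, with equality for all but at most one $c$. By Lemma \ref{ball}(4), the roots in $B$ induce at most $s(\phi)\le D$ valuations. Hence $M(a)=\min_cv(P(\phi,a+c))$, where we omit $c$ if $\phi\mid a+c$.

Suppose $k$ finite. By weak approximation, there is a monic quadratic $Q$ over $\kx/(\phi)$ which is integral and has irreducible reduction at every extension $w$ of $v$. Then $w(Q(a))=2\min\{0,w(a)\}$, so $2M(a)=v(P(\phi,Q(a)))$.

In both cases, we need $v(P(\phi,a'))/b$ for $O(D)$ polynomials $a'$, reduced modulo $\phi$, which do not depend on $\delta$. Compute their lists as in Lemma \ref{fast}, with $\chi=\varphi$. These do not depend on $\delta$ either. Let $\mathcal H$ consist of $\phi$ and the members of all the lists. The $\varphi$-expansions $h=\sum h_s\varphi^s$ of the members of $\mathcal H$ have $\Ot(D^2)$ coefficients in all. So far, the cost is $\Ot(mD)$.

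\emph{Approximate values.} Let $\lambda$ be the mean of Lemma \ref{mean} over the ball $B_i=B^\circ(\beta,\delta_i)$. Apply Lemma \ref{fast} to $\varphi$ and $h_s$ on the ball $B_i$. It gives $\lambda(h_s(\beta))=v(A)/s(\varphi)$, where $s(\varphi)$ is taken for $B_i$ and is a constant. This uses one evaluation and $\Ot(m'/\deg\chi_i)$ sign tests in $K(\alpha_i)$. By Proposition \ref{descent}(1), it costs $\Ot(m'\Omega(\theta_i))$. We do this for all the non-zero $h_s$, at a total cost $\Ot(mD\,\Omega(\theta_i))$.

\emph{Choice of the radius.} The function $\delta\mapsto\omega_{\beta,\delta}(\varphi)$ is piecewise linear with positive integer slopes. It maps $[\delta'',\delta']$ bijectively onto an interval $I\subset\gq$ of length at least $\delta'-\delta''$, whose endpoints we store. Consider the $\Ot(D^3)$ points
$$\frac{\lambda(h_s(\beta))-\lambda(h_{s'}(\beta))}{s'-s},\qquad h\in\mathcal H,\quad s<s',\quad h_sh_{s'}\ne0.$$
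Those in $I$ cut it into subintervals. Let $\gamma^*$ be the midpoint of a longest one, and let $\delta$ be the radius with $\omega_{\beta,\delta}(\varphi)=\gamma^*$.

By \eqref{gap}, for each $h$ the values $\lambda(h_s(\beta))+s\gamma^*$ differ from one another by at least a positive rational multiple of $\Delta$. By Lemma \ref{mean}, replacing $\lambda$ with $v$ changes them by at most $\Delta/N$, for all $N$. So their order does not change, and we know $s(h)$ on the ball $B$ for every $h\in\mathcal H$.

Now Lemma \ref{fast} gives, for each $a'$, an element of $K(\beta)$ of value $v(P(\phi,a'))/b$. Evaluating $v$ on these elements costs $O(D\,V(\beta))=O(m\,\Omega(\beta))$.
\end{proof}

Call $\tau>0$ \emph{admissible} if there is an algorithm which, for every valued field and every $\theta\in\kb$, evaluates $v$ on $K(\theta)$ in $O((\deg\theta)^{1+\tau})$ operations, when supplied with a suitable finite list of constants depending only on $(K,v)$ and $\theta$. The implied constant may depend only on $\tau$.

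\begin{proposition}\label{boot}
Every $\tau>0$ is admissible.
\end{proposition}

\begin{proof}
By Proposition \ref{descent}(2), $\tau=1$ is admissible. Let $0<\tau\le1$ be admissible. We claim that every $\theta$, of degree $m\ge2$, satisfies
\begin{equation}\label{claim}
T(\theta)/m\preceq m^{\tau-\tau^4/16}.
\end{equation}
Put $t_1=\tau^3/16$, $t_2=\tau^2/8$ and $t_3=\tau/4$. In a chain for $\theta$, let $i\ge1$ be the least index with $m_i>m^{1-t_3}$, and $j<r$ the greatest index with $m_j\le m^{1-t_1}$. By Proposition \ref{descent} and the admissibility of $\tau$,
$$\Omega(\theta_l)\preceq m^{\tau(1-t_3)}=m^{\tau-2t_2}\quad(l\le i),\qquad\quad\Omega(\theta)\preceq\frac m{m_{j+1}}\,\Omega(\theta_{j+1})\preceq m^{t_1}\Omega(\theta_j).$$
If $j\le i$, this gives $\Omega(\theta)\preceq m^{\tau-t_1}$, which implies \eqref{claim}.

If $i<j$, construct $\beta$ and $D$ as above. Then $m^{t_1}\le D<m^{t_3}$ and $\Omega(\beta)\preceq(m/D)^\tau$. If $D\ge m^{t_2}$, Lemma \ref{transport} gives
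$$\Omega(\theta_j)\preceq m^{\tau-2t_1}+m^{\tau/2}\preceq m^{\tau-2t_1},$$
and again $\Omega(\theta)\preceq m^{\tau-t_1}$. If $D<m^{t_2}$, then $D^3\le m$, and Lemma \ref{test} gives
$$T(\theta)/m\preceq m^{\tau-\tau t_1}+m^{\tau-t_2}+1.$$
This proves \eqref{claim} in all cases.

Now apply \eqref{claim} to all the elements $\alpha_l$ of a chain for $\theta$. Proposition \ref{descent}(3) gives $\Omega(\theta)\preceq m^{\tau-\tau^4/16}$. Hence $\tau-\tau^4/17$ is admissible. The iterates of $\tau\mapsto\tau-\tau^4/17$, starting at $1$, decrease to $0$.
\end{proof}

\subsection{Cost of the residual polynomial operator}

\begin{theorem}\label{main}
Let $(K,v)$ be any non-trivially valued field. Let $\mu$ be any residually transcendental extension of $v$ to $\kx$, with a key polynomial of minimal degree $m$, and fix a chain for $\mu$. For $n\ge m$ and non-zero $f\in\kx$ of degree at most $n$, the value $\mu(f)$ and the residual polynomial $R(f)$ can be computed deterministically with:
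\begin{enumerate}
\item $O(n^{1+\varepsilon})$ operations, for every $\varepsilon>0$, from the data of the chain and finitely many further constants independent of $f$ and $n$. The implied constant depends only on $\varepsilon$.
\item $\Ot(nm^\sigma)$ operations from the data of the chain alone.
\item $\Ot(n)$ operations from the data of the chain alone, if $K$ is henselian or $v$ has rank one.
\end{enumerate}
In addition, for each $i$ with $d_i>1$, at most $n/m_{i+1}$ roots of order $d_i$ are extracted in $\kappa_{i+1}$.

The same bounds, with $n=2m$, hold for computing the tower \eqref{tower}. They also hold for evaluating the valuation and the residue map of $K(\theta)$, for any $\theta\in\kb$ of degree $m$.
\end{theorem}

\begin{proof}
Let $\Omega$ bound all the $\Omega(\theta_i)$. In case (1), we may take $\Omega=O(m^{\varepsilon/2})$ by Proposition \ref{boot}. In case (2), $\Omega\preceq m^\sigma$ by Proposition \ref{descent}(2). In case (3), $\Omega\preceq1$ by \eqref{norm} and Proposition \ref{descent}(1).

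By \eqref{muf} and \eqref{defR}, $\Ot(n\Omega)$ operations give $\mu(f)$, and reduce the monic polynomial $R(f)$ to at most $n/m$ residues of elements of $K(\theta_r)$.

Consider an element of $K(\theta_{i+1})$ of non-negative value. As in the proof of Proposition \ref{descent}, $\Ot(m_{i+1}\Omega)$ operations give its value and a polynomial $A$ for which the conclusions of Theorem \ref{rec} hold. If the value is positive, the residue is zero. Otherwise, \eqref{recr} reduces it to $f_i\le m_{i+1}/m_i$ residues in $K(\theta_i)$ and one root of order $d_i$. This root is unique by Proposition \ref{defect}.

By descending induction, at most $n/m_i$ residues are needed at level $i$. So each of the $r\le\log_2m$ levels costs $\Ot(n\Omega)$ operations. This argument does not use that $\theta$ is minimal in a ball, so it applies to any $\theta\in\kb$. Finally, the tower is given by the polynomials $R_i(\chi_i)$, and $\sum_i\deg\chi_i<2m$.
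\end{proof}

Replacing any one coefficient of $f$ with an element of sufficiently negative value changes $\mu(f)$. So all the coefficients must be read, and no exponent of $n$ smaller than $1$ is possible.

\end{document}
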